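# Singularities of the conformal Chern–Calabi flow in every conformal class, and stable Type-II blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the conformal Chern–Calabi flow has finite-time singularities in every conformal class on every compact Hermitian manifold of complex dimension $n\ge3$. The singular set can be any prescribed nonempty finite set. For $n=3,4,5$ our singularities are of Type I. For $n\ge6$ they are of Type II, with an explicit infinite sequence of rates, and the slowest of these rates occurs for an open set of initial data. The previously known examples were one-point Type-I singularities on flat complex three-tori.

## 1. Introduction

Let $(M,\omega)$ be a compact connected Hermitian manifold of complex dimension $n$. Write $L=g^{i\bar j}\partial_i\partial_{\bar j}$, let $R$ be the Chern scalar curvature, and let $d\mu$ be the volume form. For the metric $e^f\omega$ these become
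$$L_f=e^{-f}L,\qquad R_f=e^{-f}(R-nLf),\qquad d\mu_f=e^{nf}d\mu .$$
The conformal Chern–Calabi flow is the negative gradient flow of $\int R_f^2\,d\mu_f$ at unit volume:
$$f_t=2nL_f^*R_f-(n-2)R_f^2+(n-2)\int_MR_f^2\,d\mu_f. \tag{1}$$
A singularity at time $\Theta$ is of *Type I* if $(\Theta-t)^{1/2}\max|R_f|$ is bounded, and of *Type II* otherwise.

**Previous results.** Sheng and Ma [SM] proved global existence for $n=2$ on Gauduchon backgrounds. Chen, Ma and Sheng [CMS1] proved continuation and convergence criteria for $n\ge3$. To my knowledge, the only known singularities are those of their later paper [CMS2, Theorem 1.1]: on a flat complex three-torus, there is a Type-I singularity at any one prescribed point. For the Kähler Calabi flow, which is a different equation, a singularity on $\mathbb{CP}^{10}$ is constructed in [O].

**New results.** Put $d=2n$ and $m=n-2$. Let $\kappa$ be the positive root of
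$$2(2-\kappa)(\kappa+d-4)=(d-2)\kappa, \tag{2}$$
and set
$$a=2-\kappa,\qquad N=\kappa+d-4,\qquad B=a(3N-a).$$
We check in Section 2 that $N^2>4B$ exactly when $n\ge6$. In that case define
$$\gamma=\tfrac12\big(N-\sqrt{N^2-4B}\big),\qquad \alpha_n=\frac{2+\kappa/m}{\gamma}>\frac12 .$$
For example, $\alpha_6\approx0.766$.

**Theorem A.** *Let $(M,\omega)$ be any compact connected Hermitian manifold of unit volume and dimension $n\ge3$, and let $S\subset M$ be finite and nonempty. If $n\le5$, put $\alpha=1/2$. If $n\ge6$, choose any integer $j\ge1$ and put $\alpha=j\alpha_n$. For every $1\le q<n$ and $\varepsilon>0$, there is a smooth unit-volume solution of (1) with maximal time $\Theta<\varepsilon$ and the following properties.*

1. *As $t\uparrow\Theta$, $(\Theta-t)^\alpha\max_M|R_f|$ has a finite positive limit.*
2. *At each point of $S$, $e^f\to0$ and $(\Theta-t)^\alpha R_f$ has a negative limit. On $M\setminus S$, $f$ converges in $C^\infty_{\rm loc}$. Near $S$ the limit is $k\log\operatorname{dist}(\cdot,S)+\mathrm{const}+o(1)$, with $k>0$.*
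3. *$\sup_t\|f(t)\|_{W^{2,q}(\omega)}<\varepsilon$, and $\sup_t\|R_f\|_{L^{n,\infty}(d\mu_f)}<\infty$.*

**Theorem B.** *Let $n\ge6$, $j=1$ and $S=\{x_0\}$. The solution in Theorem A can be chosen to be stable in the following sense. Every smooth unit-volume initial value sufficiently $C^4$-close to $f(0)$ becomes singular in finite time at exactly one point. That point is near $x_0$, and properties 1 and 2 hold with $\alpha=\alpha_n$.*

Theorem 1.1 of [CMS2] is the case of a flat three-torus and one point. Three further consequences are worth noting.

- Every conformal class contains a Gauduchon metric, so by [SM] the range $n\ge3$ is optimal.
- Since $\omega$ is arbitrary, data with arbitrarily short lifetime are $W^{2,q}$-dense for $q<n$. This fails for $q>n$, by the uniform local existence result in [CMS1, §3].
- For $n=3$, [CMS2] excludes Type II under a logarithmically improved weak-$L^3$ curvature bound. For $n\ge6$, Theorem A shows that a plain weak-$L^n$ bound does not exclude Type II.

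We make no claim about stability or Type II when $n\le5$, or about Type I when $n\ge6$.

**Method and credit.** The flat equation has a stationary cone. It is a focus of the radial ODE for $n\le5$ and a node for $n\ge6$.

- The first integral, the Lyapunov function and the matching scheme in Section 3 extend those of [CMS2, Appendix A], which treats $n=3$. No theorem of that paper is assumed.
- The Type-II ansatz is that of Herrero and Velázquez [HV, V]. For second-order equations, see [C] for nonradial constructions and [GIN] for stability of the first rate.
- Transplanting conical shrinkers by adjusting finitely many modes follows [St, CMS2, O].
- Deriving weighted estimates from Liouville theorems follows [Si, BK, SS].
- The treatment of ancient solutions adapts [CM1, CM2]; see also [LZ, Mc].

## 2. Preliminaries

**The unnormalized equation.** Put $Z_f=Lf-R/n$ and
$$\mathcal M(f)=e^{-nf}L^*(e^{mf}Z_f)+\tfrac m2e^{-2f}Z_f^2 ,$$
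where $L^*$ is the adjoint for $d\mu$. The first two terms on the right of (1) sum to $-2n^2\mathcal M(f)$. Thus $\mathcal M(f)$ depends only on the metric $e^f\omega$, and $\mathcal M(f+c)=e^{-2c}\mathcal M(f)$. We shall solve
$$f_t+\mathcal M(f)=0\quad\text{on }M\times[-T,0). \tag{3}$$
The volume $V=\int e^{nf}d\mu$ satisfies $V'=-\frac m{2n}\int R_f^2d\mu_f$. Hence $f-\frac1n\log V$ solves (1) in the time $\int(2n^2V^{2/n})^{-1}dt$. If $V$ has a positive limit, the two remaining times are asymptotically proportional.

Let $\mathcal M_0$ be the same operator on $\mathbb R^d$, with $L=L^*=\Delta$ and $R=0$. In any real chart, $e^{2f}\mathcal M(f)$ is a polynomial with smooth coefficients in $\partial f,\dots,\partial^4f$. Each monomial contains at most four derivatives in total. If $L$ has principal part $\Delta$ at $x=0$, the monomials with exactly four derivatives, frozen at $0$, make up $e^{2f}\mathcal M_0(f)$.

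**Local estimates.** Fix $\bar q=d+5$. We use the standard $L^{\bar q}$ theory [DK]. Let $\mathcal L$ be a uniformly parabolic fourth-order operator with bounded coefficients, whose leading coefficients are Lipschitz in space. For strictly nested backward cylinders $Q'\subset Q$ with the same top time,
$$\|v\|_{W^{4,1}_{\bar q}(Q')}\le C\big(\sup\nolimits_Q|v|+\|\mathcal Lv\|_{L^{\bar q}(Q)}\big). \tag{4}$$
The left side controls space-time Hölder norms of $\nabla^iv$ for $i\le3$.

On a closed manifold, the linear Cauchy problem with smooth data and $L^{\bar q}$ forcing is uniquely solvable in $W^{4,1}_{\bar q}$. By Schauder bootstrapping, a $W^{4,1}_{\bar q}$ solution of (3) with smooth initial value is the unique smooth solution, with local bounds on all derivatives.

**The constants.** Comparing the two sides of (2) at $1$, $4/3$ and $1.3$ gives $1<\kappa<4/3$, and $\kappa>1.3$ if $d\ge12$. Also
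$$d-2=N+a,\qquad z_*:=(d-2)\kappa=2aN,\qquad N^2-4B=N^2-12aN+4a^2 .$$
If $d\le10$, then $3<N/a<11$, so $N^2<4B$. If $d\ge12$, then $N>9.3$ and $a<0.7$, so $16-4N+B<0$. In that case $N^2>4B$ and
$$0<\gamma<4<N/2 .$$
We call $n\le5$ **Case I** and $n\ge6$ **Case II**.

## 3. Radial profiles

**Proposition 1.** *There are $k>0$ and a smooth radial function $F$ on $\mathbb R^d$ with*
$$\Delta F(0)>0,\qquad F=k\log r+\mathrm{const}+o(1)\ \ (r\to\infty),\qquad |\nabla^iF|\le C(1+r)^{-i}\ \ (1\le i\le4),$$
*and with the following further properties.*

*In Case I, $\mathcal M_0(F)=(k-rF')/(2k+4)$.*

*In Case II, $k=\kappa/m$, $\mathcal M_0(F)=0$, $0\le mrF'\le\kappa$ and $0\le mr^2\Delta F\le z_*$. Moreover, for some $\delta_0\in(0,1)$,*
$$F=k\log r+r^{-\gamma}+O(r^{-\gamma-\delta_0}), \tag{5}$$
*and this expansion may be differentiated any number of times.*

### 3.1. The radial equation

Put $g=mF$, $H=e^g\Delta g$ and $K=mk$. The equation $\mathcal M_0(F)=\varepsilon(k-rF')$ becomes
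$$\Delta g=He^{-g},\qquad \Delta H=-\tfrac12H^2e^{-g}+\varepsilon e^{ng/m}(K-rg').$$
The radial Volterra equations give a smooth local solution $F_{\varepsilon,K}$ with $g(0)=0$ and $H(0)=1$. It depends continuously on $(\varepsilon,K)$. Write $F_*$ for the solution with $\varepsilon=0$.

Let a dot denote $r\partial_r$, and put
$$p=\dot g,\quad z=r^2\Delta g,\quad y=\dot z+(p-2)z,\quad v=p+d-4,\quad A=\varepsilon r^4e^{2F}.$$
Then
$$\dot p=z-(d-2)p,\qquad \dot y+vy+\tfrac12z^2=A(K-p),\qquad \dot A=(4+2p/m)A. \tag{6}$$
By (2), the cone $F=(\kappa/m)\log r$ solves $\mathcal M_0(F)=0$.

For $\varepsilon=0$, the quantity $I=z^2-2(d-2)pz-2vy$ satisfies $\dot I=-vI$. As $r\to0$ we have $I\to0$ and $v\to d-4>0$, so $I\equiv0$ along $F_*$. With $Y=z/v$, this gives
$$\dot v=v(Y-d+2)+(d-2)(d-4),\qquad \dot Y=Y(d-2-v-Y/2).$$
For small $r$ the orbit lies in the positive quadrant. The function $v-N\log v+Y-2a\log Y$ is proper there, and its derivative is
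$$-(d-2)(d-4)\frac{(v-N)^2}{vN}-\frac12(Y-2a)^2 .$$
Therefore $F_*$ is entire and $(v,Y)\to(N,2a)$.

In the variables $\xi=N-v=\kappa-p$ and $\eta=2a-Y$, the system is
$$\dot\xi=N\eta-(N-a+\eta)\xi,\qquad \dot\eta=-(2a-\eta)(\xi+\eta/2). \tag{7}$$
Its linearization at $0$ has characteristic polynomial $\lambda^2+N\lambda+B$.

### 3.2. Proof in Case II

The eigenvalues are $-\gamma$ and $\gamma-N$. The first has eigenvector $(1,\theta)$, where $\theta=(N-a-\gamma)/N\in(0,1)$.

The orbit emanates from $(\xi,\eta)=(\kappa,2a)$, which lies in the sector $\{\xi>0,\ \eta>\theta\xi\}$. On the side $\eta=\theta\xi$,
$$(\eta-\theta\xi)^{\displaystyle\cdot}=(1+3\theta/2)\,\xi\eta>0 .$$
Inside the sector, $\dot\xi\ge-(\gamma+\eta)\xi$. So the orbit stays in the sector. This gives $p<\kappa$ and $0<z=vY<z_*$, and $z>0$ gives $p>0$.

Near the node, $(\xi,\eta)=c(1,\theta)r^{-\gamma}+O(r^{-\gamma-\delta_0})$. Since $\eta$ is integrable in $\log r$ at infinity, the inequality for $\dot\xi$ forces $c>0$. Now integrate $rF_*'=k-\xi/m$. After a dilation and the addition of a constant, we obtain (5). The differentiated expansions follow from (7). ∎

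### 3.3. Proof in Case I

It suffices to find an entire solution $F_{\varepsilon,K}$ with $\varepsilon>0$ and the stated asymptotics. Adding a constant then changes $\varepsilon$ into $1/(2k+4)$.

Eliminating $y$ and $z$ from (6) gives
$$\dddot p+2(p+d-4)\ddot p+a_1(p)\dot p+\tfrac32\dot p^2+a_0(p)=A(K-p). \tag{8}$$
Here $a_0,a_1$ are polynomials with $a_0(\kappa)=0$, $a_0'(\kappa)=NB$ and $a_1(\kappa)=N^2+B$.

Use $A$ as the independent variable and put $U=(p-\kappa,\dot p,\ddot p)$. Linearize at $p=K=\kappa$, with variations $u$ of $p$ and $\eta$ of $K$. The result is
$$\Psi(A\partial_A)u+Au=\eta A,\qquad \Psi(\theta)=\ell_*^3(\theta+2h)\big((\theta+h)^2+\Omega^2\big), \tag{9}$$
where $\ell_*=2N/m$, $h=m/4$ and $\Omega=\ell_*^{-1}\sqrt{B-N^2/4}>0$. For a solution of (9), write $\mathbf u=(u,\dot u,\ddot u)$, where the dot now means $\ell_*A\partial_A$.

**Step 1: conical ends.** Put $x=A^{1/3}$ and $X=(p-K,\dot p/x,\ddot p/x^2)$. Equation (8) becomes
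$$\tfrac13(4+2p/m)\frac{dX}{dx}=(X_2,X_3,-X_1)+O(|X|/x)-a_0(K)x^{-3}(0,0,1),$$
with right side smooth in $(1/x,K,X)$. Write this as $X'=\mathsf BX+\mathcal G$, where $\mathsf BX=3\ell_*^{-1}(X_2,X_3,-X_1)$. Then
$$\mathcal G|_{X=0}=O(|K-\kappa|x^{-3}),\qquad \partial_X\mathcal G=O(x^{-1}+|K-\kappa|+|X|).$$
The matrix $\mathsf B$ is hyperbolic, with one stable direction $e_s$. Let $\pi_s,\pi_u$ be its spectral projections, and consider
$$X(x)=e^{(x-x_1)\mathsf B}\xi e_s+\int_{x_1}^xe^{(x-x')\mathsf B}\pi_s\mathcal G\,dx'-\int_x^\infty e^{(x-x')\mathsf B}\pi_u\mathcal G\,dx'.$$
Both integral operators are bounded in the norm $\sup_{x\ge x_1}x^3|X|$, uniformly for $x_1\ge1$. For a large fixed $x_1$, the implicit function theorem therefore gives a $C^1$ family of solutions for $(K,\xi)$ near $(\kappa,0)$. Continue them to $A=1$, and call the value of $U$ there $U^{\rm out}(K,\xi)$. Note that $U^{\rm out}(\kappa,0)=0$.

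Along these solutions $p-K=O(1/A)$, and $\dot p,\ddot p$ are bounded. By (8), so is $\dddot p$. These are the asymptotics required in Proposition 1.

Differentiating the family at $(\kappa,0)$ gives two solutions of (9).

- The $\xi$-derivative $u_s$ is a nonzero decaying solution with $\eta=0$. By uniqueness for the linearized integral equation, every homogeneous solution with $X=O(x^{-3})$ is a multiple of it.
- The $K$-derivative $u_\infty$ has $\eta=1$ and tends to $1$ at infinity.

**Step 2: transversality.** The homogeneous equation has a Frobenius basis at $A=0$ with exponents $-2h$ and $-h\pm i\Omega$. Let $\mathcal O$ be the real plane of solutions belonging to the last two exponents. Consider
$$\int_{\operatorname{Re}\zeta=2}\Gamma(\zeta-2h)\,\Gamma(\zeta-h-i\Omega)\,\Gamma(\zeta-h+i\Omega)\,(A/\ell_*^3)^{-\zeta}\,d\zeta .$$
It solves the homogeneous equation because $\Gamma(\zeta+1)=\zeta\Gamma(\zeta)$. Moving the contour to the right shows that it decays rapidly with all derivatives, so it is a multiple of $u_s$. The pole at $\zeta=2h$ contributes a nonzero multiple of $|\Gamma(h+i\Omega)|^2A^{-2h}$ as $A\to0$. Hence $u_s\notin\mathcal O$.

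Next, the series
$$u_0=\sum_{l\ge1}\frac{(-1)^{l-1}A^l}{\Psi(1)\cdots\Psi(l)}$$
solves (9) with $\eta=1$. It is a nonconstant entire function of order $1/3<1/2$. By the Phragmén–Lindelöf theorem it is unbounded on the positive axis.

Thus $u_0-u_\infty$ and $u_s$ are independent homogeneous solutions. They span a plane $\mathcal O'\ne\mathcal O$.

**Step 3: solutions regular at the origin.** The equilibrium of (7) is now a focus. With $\hat A=r^4e^{2F_*}$, the orbit of $F_*$ therefore satisfies
$$\hat A^hU=\operatorname{Re}(\hat A^{i\Omega}e_+)+o(1)\qquad(\hat A\to\infty)$$
for a nonzero eigenvector $e_+$. Let $u_+$ be the Frobenius solution with $\mathbf u_+=A^{-h+i\Omega}(e_++O(A))$. Let $U^{\rm in}(\varepsilon,K)$ be the value of $U$ at $A=1$ for $F_{\varepsilon,K}$.

*Claim.* Let $K=\kappa+\eta\varepsilon^h$. Along any sequence with $\varepsilon\to0$, $\varepsilon^{-i\Omega}\to e^{i\vartheta}$ and $\eta\to\eta_0$, the value $U^{\rm in}$ is eventually defined, and
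$$\varepsilon^{-h}U^{\rm in}\to\big(\operatorname{Re}(e^{i\vartheta}\mathbf u_+)+\eta_0\mathbf u_0\big)(1).$$

To prove this, put $V=(A/\varepsilon)^hU$. While $U$ is small and $A\le1$, equation (8) reads
$$A\partial_AV=(\mathsf J+A\mathsf K)V+\eta A^{1+h}\mathsf e+O\big((\varepsilon/A)^h|V|^2+\varepsilon^hA|V|\big).$$
Here $\mathsf J,\mathsf K,\mathsf e$ are constant. The eigenvalues of $\mathsf J$ are $-h$ and $\pm i\Omega$, so $\lambda^{\mathsf J}$ is bounded for $\lambda\ge1$.

Start at $A=\Lambda\varepsilon$, with $\Lambda$ large and fixed. By continuous dependence, $V$ there converges to $\operatorname{Re}(\Lambda^{i\Omega}e_+)+o_\Lambda(1)$, where $o_\Lambda(1)\to0$ as $\Lambda\to\infty$. Also
$$\int_{\Lambda\varepsilon}^1(\varepsilon/A)^h\,\frac{dA}A\le \frac{\Lambda^{-h}}h .$$
Gronwall's inequality and a continuity argument now bound $V$ on $[\Lambda\varepsilon,1]$, independently of $\Lambda$. Variation of constants gives, far enough along the sequence,
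$$V(A)=\operatorname{Re}\big((A/\varepsilon)^{i\Omega}e_+\big)+O(A)+o_\Lambda(1).$$
Hence every subsequential limit of $V$ on $(0,1]$ solves the linear equation and equals $\operatorname{Re}(e^{i\vartheta}A^{i\Omega}e_+)+O(A)$. By the Frobenius basis, only one solution does so. This proves the claim.

**Step 4: matching.** Put $\varepsilon=e^{-(\vartheta+2\pi l)/\Omega}$ and $K=\kappa+\eta\varepsilon^h$. As $l\to\infty$, the continuous maps
$$(\vartheta,\eta,\xi)\mapsto\varepsilon^{-h}\big(U^{\rm in}(\varepsilon,K)-U^{\rm out}(K,\xi\varepsilon^h)\big)$$
converge locally uniformly to
$$\big(\operatorname{Re}(e^{i\vartheta}\mathbf u_+)+\eta(\mathbf u_0-\mathbf u_\infty)-\xi\mathbf u_s\big)(1).$$
Modulo $\mathcal O'$, the first term is a nonzero sinusoid in $\vartheta$, because $\mathcal O\neq\mathcal O'$. The other two terms parametrize $\mathcal O'$. So the limit map has a nondegenerate zero. By the Brouwer degree, the approximating maps have zeros for large $l$. Each zero gives the required profile. ∎

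## 4. The linearized model equations

Fix $F$ and $k$ from Proposition 1, and put $\ell=2k+4$. Define
$$b=1/\ell,\quad\nu_0=0\quad\text{(Case I)};\qquad b=j/\gamma>1/\ell,\quad\nu_0=j\ell-\gamma>0\quad\text{(Case II)}.$$
For $t<0$, put $\sigma(t)=|t|^b$ and $\varrho=r+|t|^{1/\ell}$.

We use three solutions $f_0$ of $\partial_tf_0+\mathcal M_0(f_0)=0$, each with its own length scale $s$:

- the *shrinker* $f_0=k\log\sigma+F(x/\sigma)$, with $s=\varrho$ (Case I);
- the *cone* $f_0=k\log r$, with $s=r$ (Case II);
- the *bubble* $f_0=F$, with $s=1+r$ (Case II).

In each case $e^{f_0}\asymp s^k$, and $|\nabla^if_0|\le Cs^{-i}$ for $1\le i\le4$. On $\{s>0\}$, the linearized equation is
$$v_t+e^{-nf_0}\mathcal Hv+n(\partial_tf_0)v=0, \tag{10}$$
where
$$\mathcal H=(\Delta+\mathsf z)e^{mf_0}(\Delta+\mathsf z)-\tfrac12\mathsf z^2e^{mf_0},\qquad \mathsf z=m\Delta f_0 .$$

### 4.1. Indicial roots

On the cone, (10) reads $r^\ell v_t+\Pi v=0$. If $-\Delta_{S^{d-1}}Y=\Lambda Y$, then $\Pi(r^\lambda Y)=\Pi_\Lambda(\lambda)r^\lambda Y$, where
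$$\Pi_\Lambda(\lambda)=(\Lambda+\phi(\lambda))(\Lambda+\phi(-N-\lambda))-\tfrac12z_*^2,\qquad \phi(\lambda)=-\lambda(\lambda+d-2)-z_* .$$
In particular,
$$\Pi_0(\lambda)=\lambda(\lambda+N)(\lambda^2+N\lambda+B),\qquad \Pi_\Lambda(0)=\Lambda(\Lambda-\tfrac32z_*).$$
We call $r^\lambda Y$ a *Jacobi field of degree $\lambda$* if $\Pi_\Lambda(\lambda)=0$.

**Lemma 2.** *In Case II, the following hold.*

- *Each $\Pi_\Lambda$ has four simple real roots, and none lies in $(\gamma-N,-\gamma)$.*
- *The number $-\gamma$ is a root only for $\Lambda=0$.*
- *The Jacobi fields with degrees in a bounded interval span a finite-dimensional space. For the interval $[-\gamma,0]$, its dimension is $d+2$.*

*Proof.* On $[\gamma-N,-\gamma]$ we have $\Pi_0\ge0$, strictly in the interior. So $\phi$ does not vanish on this interval. It is positive there, because $\phi(-N/2)=N(N-6a)/4>0$. Hence $\Pi_\Lambda>\Pi_0$ there when $\Lambda>0$.

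The polynomial $\Pi_\Lambda$ is symmetric about $-N/2$. It is positive at $-N/2$ and at $+\infty$, and negative at the larger zero of $\Lambda+\phi$. So it has two simple roots on each side of $-N/2$. Finiteness holds because $\Pi_\Lambda\to\infty$ locally uniformly as $\Lambda\to\infty$.

It remains to count the roots in $[-\gamma,0]$. For $\Lambda=0$ they are $-\gamma$ and $0$. For $\Lambda=d-1$, which has multiplicity $d$, we have $\Pi_\Lambda(0)<0$, so there is exactly one. All other eigenvalues satisfy $\Lambda\ge2d>\frac32z_*$. Then $\Pi_\Lambda(0)>0$ and the larger zero of $\Lambda+\phi$ is positive, so there is none. ∎

Let $\mathcal J$ be the span of the Jacobi fields with degrees in $(0,\nu_0]$.

### 4.2. An energy inequality

At a fixed time, put
$$\|\psi\|^2=\int\psi^2e^{nf_0}dx,\qquad [\psi]^2=\sum_{i\le2}\int s^{2i-4}|\nabla^i\psi|^2e^{mf_0}dx .$$
Fix a smooth, positive, radially nonincreasing function $\zeta_1$ that is constant for $r\le1$ and equals $e^{-r}$ for $r\ge2$. Put $\zeta_\lambda(x)=\zeta_1(x/\lambda)$.

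Call a solution of (10) *tame* if $|v|\le Cs^{-\beta}(1+r)^C$ on compact time intervals, for some $\beta<N/2$.

**Lemma 3.** *For $\psi\in C_c^\infty(\{s>0\})$,*
$$\int\psi\mathcal H\psi\ge c[\psi]^2-C_0|t|^{-1}\|\psi\|^2, \tag{11}$$
*with $C_0=0$ on the cone and the bubble. For every $\lambda>0$, tame solutions satisfy*
$$\frac d{dt}\|\zeta_\lambda v\|^2+c[\zeta_\lambda v]^2\le C\big(\lambda^{-\ell}+C_0|t|^{-1}\big)\|\zeta_\lambda v\|^2. \tag{12}$$
*In particular, a tame solution that attains zero initial values continuously on $\{s>0\}$ vanishes.*

*Proof.* Write $|\cdot|_*$ for the norm of $L^2(e^{mf_0}dx)$. Elliptic estimates on balls of radius comparable to $s$ give
$$[\psi]\le C\big(|(\Delta+\mathsf z)\psi|_*+|s^{-2}\psi|_*\big).$$
This proves (11) for the shrinker, where $s^{-\ell}\le|t|^{-1}$.

For the cone and the bubble, put $\tilde\psi=e^{mf_0/2}\psi/r$ and $p=mr\partial_rf_0\in[0,\kappa]$. Integration by parts and Hardy's inequality give
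$$-\int e^{mf_0}r^{-2}\psi(\Delta+\mathsf z)\psi=\int|\nabla\tilde\psi|^2-\Big(\frac{(p-2)^2}4+r^2\mathsf z\Big)\frac{\tilde\psi^2}{r^2}\ \ge\ \Big(\frac{(d-2)^2}4-1-z_*\Big)|r^{-2}\psi|_*^2 .$$
Since $d-2\ge10$ and $z_*<\frac43(d-2)$, the last constant is at least $d-2$. By Cauchy–Schwarz,
$$|(\Delta+\mathsf z)\psi|_*\ge(d-2)|r^{-2}\psi|_* .$$
As $\frac12z_*^2\le\frac89(d-2)^2$, we get $\int\psi\mathcal H\psi\ge\frac19|(\Delta+\mathsf z)\psi|_*^2$. This proves (11).

For (12), multiply (10) by $\zeta_\lambda^2ve^{nf_0}$ and integrate. By (4), the derivatives of $v$ grow at most polynomially at infinity. At the tip of the cone, a cutoff at radius $r$ produces errors $O(r^{N-2\beta})$, which tend to $0$. So the integrations by parts are valid.

Put $\psi=\zeta_\lambda v$. The resulting quadratic form is that of (11), with the two factors $(\Delta+\mathsf z)\psi$ changed by
$$D_\pm\psi=\zeta_\lambda^{\pm1}\Delta(\zeta_\lambda^{\mp1}\psi)-\Delta\psi .$$
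These terms are supported in $\{r\ge\lambda\}$ and bounded by $C(\lambda^{-1}|\nabla\psi|+\lambda^{-2}|\psi|)$. Interpolate on balls of radius $\lambda/2$ centred in that set. On such balls $e^{mf_0}\le C\lambda^{-2k}e^{nf_0}$, so
$$|D_\pm\psi|_*^2\le\varepsilon[\psi]^2+C_\varepsilon\lambda^{-\ell}\|\psi\|^2. \tag{13}$$
On the shrinker we also have $|\partial_tf_0|\le C/|t|$. Now (12) follows from (11) and (13). Uniqueness follows from Gronwall's inequality. ∎

### 4.3. Liouville theorems

In Case II we always take $\gamma<\beta<N/2$.

**Lemma 4.** *Let $v$ solve (10) on the cone or the bubble for $t\le t_0$.*

*(a) If $|v|\le Cs^{-\beta}(1+r+|t|)^C$, then $v$ is a polynomial in $t$.*

*(b) If $|v|\le Cs^{-\beta}$, then $v=0$.*

*Proof.* (a) First mollify $v$ in time, so that every $\partial_t^iv$ obeys a bound of the same form. Put
$$I_i(\lambda)=\int_{t_0-\lambda^\ell}^{t_0}\|\zeta_\lambda\partial_t^iv\|^2dt .$$
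This is nondecreasing in $\lambda$ and grows at most polynomially. Inequality (12) with a time cutoff gives
$$\int_{t_0-\lambda^\ell}^{t_0}[\zeta_\lambda\partial_t^iv]^2dt\le C\lambda^{-\ell}I_i(2\lambda).$$
By the equation and (13),
$$\|\zeta_\lambda v_t\|^2=-\int\zeta_\lambda^2v_t\mathcal Hv\le C\big([\zeta_\lambda v]+\lambda^{-\ell/2}\|\zeta_\lambda v\|\big)\big([\zeta_\lambda v_t]+\lambda^{-\ell/2}\|\zeta_\lambda v_t\|\big).$$
Applying this to $\partial_t^iv$ yields
$$I_{i+1}(\lambda)\le C\lambda^{-\ell}\big(I_i(2\lambda)I_{i+1}(2\lambda)\big)^{1/2}.$$
So the growth exponent $\limsup_{\lambda\to\infty}\log I_i/\log\lambda$ drops by at least $2\ell$ at each step. Once it is negative, monotonicity gives $\partial_t^iv=0$. The required $i$ does not depend on the mollification, which proves (a).

(b) By (a), $v$ is independent of $t$. Consider one spherical-harmonic component. On the cone it is a combination of powers $r^\lambda$, with $\lambda$ a root. It vanishes because $-\beta$ is not a root.

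On the bubble, (5) shows that its radial factor satisfies
$$\Pi_\Lambda(r\partial_r)v=O(r^{-\gamma})\sum_{i\le3}|(r\partial_r)^iv|\qquad(r\to\infty).$$
There are no roots in $(\gamma-N,-\beta]$. Repeated variation of constants therefore improves the decay to $O(r^{-\beta'})$ for some $\beta'>N/2$. Then (11) applies to this component by approximation, and shows that it vanishes. ∎

The *outer model* is the shrinker in Case I and the cone in Case II. On it define the weight
$$W=\varrho^\nu(\varrho/s)^\beta. \tag{14}$$
In Case I this is simply $\varrho^\nu$. Let $\mathcal C$ be the space of solutions $P$ of (10) on the outer model, for $t\le-1$, with $|P|\le CW$. Write $P_\lambda(x,t)=P(\lambda x,\lambda^\ell t)$.

**Lemma 5.** *If $\nu-\nu_0>0$ is small enough, the following hold.*

*(a) $\mathcal C$ is finite-dimensional. Each $P\in\mathcal C$ extends to a tame solution for $t<0$ and is determined by $P(\cdot,-1)$. For every $\lambda>0$, the map $P\mapsto P_\lambda$ is an automorphism of $\mathcal C$.*

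*(b) A solution with $|P|\le CW$ for all $t<0$ vanishes.*

*(c) In Case II with $j=1$, $\dim\mathcal C\le d+3+\dim\mathcal J$.*

*Proof.* **The cone.** Choose $\nu$ so that $(\nu_0,\nu]$ contains no number $\lambda+i\ell$ with $i\ge0$ an integer and $\lambda\ge-\gamma$ a root.

By Lemma 4, each $P\in\mathcal C$ is a polynomial in $t$. Let $i$ be its degree and $P^{\rm top}$ its leading coefficient. Then $\Pi P^{\rm top}=0$. An $i$-th finite difference in time, with step $(1+r)^\ell$, gives
$$|P^{\rm top}|\le Cr^{-\beta}(1+r)^{\nu+\beta-i\ell}.$$
Thus $P^{\rm top}$ is a combination of Jacobi fields with degrees in $[-\gamma,\nu_0-i\ell]$. Filtering $\mathcal C$ by the degree $i$ and using Lemma 2 gives finite dimensionality and (c).

Under the hypothesis of (b) we may use the step $r^\ell$ instead. Then $P^{\rm top}=O(r^{\nu-i\ell})$ as $r\to0$, so $P^{\rm top}=0$.

**Finite dimensionality for the shrinker.** Here $\nu>0$ may be arbitrary. For $\lambda\ge1$, define the quadratic form $Q_\lambda(P)=\|\zeta_1P_\lambda(\cdot,-1)\|^2$. By (12),
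$$\|\zeta_2P(\cdot,t)\|^2\le CQ_2(P)\qquad(-2^\ell\le t\le-1).$$
So $Q_1\le CQ_2$. By interior estimates, $Q_2^{1/2}$ also controls the $C^1$ norm of $P(\cdot,-1)$ on every ball.

Note that $\zeta_1/\zeta_2\to0$ at infinity. Requiring $P(\cdot,-1)$ to vanish on a fine net in a large ball therefore gives a subspace, of finite codimension at most $J$, on which $Q_1\le\varepsilon Q_2$ with $\varepsilon=4^{-\nu-1}$. By scaling, the same statements hold for $(Q_\lambda,Q_{2\lambda})$ with the same $C$ and $J$.

Take a subspace of $\mathcal C$ of finite dimension $D\ge J$. By forward uniqueness, $Q_{2^i}$ is positive definite on it for large $i$. The min–max principle and the growth bound give
$$\det Q_{2^i}\le C^J\varepsilon^{D-J}\det Q_{2^{i+1}},\qquad \det Q_{2^i}=O(4^{\nu Di}).$$
Hence $C^J\varepsilon^{D-J}4^{\nu D}\ge1$, that is, $4^D\le(C/\varepsilon)^J$. This bounds $D$.

**The rest of (a), in both cases.** The dilations with $\lambda\ge1$ form a continuous semigroup on a finite-dimensional space. So $P_\lambda=\lambda^{\mathsf G}P$ for a matrix $\mathsf G$. For $\lambda<1$, this formula defines the extension to $t<0$.

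If $P(\cdot,-1)=0$, forward uniqueness gives $P=0$ for $t\ge-1$. Since $\lambda^{\mathsf G}P$ is analytic in $\lambda$, it follows that $P=0$.

**Part (b) for the shrinker.** The spaces $\mathcal C$ increase with $\nu$ and are finite-dimensional. So they are independent of $\nu$ in some interval $(0,\nu_1)$. For $0<\nu'<\nu<\nu_1$ this gives $\|\lambda^{\mathsf G}\|\le C\lambda^{\nu'}$ when $\lambda\ge1$.

Under the hypothesis of (b), $\|P_{1/\lambda}\|_{\mathcal C}\le C\lambda^{-\nu}$. Hence $\|P\|_{\mathcal C}\le C\lambda^{\nu'-\nu}\to0$. ∎

## 5. The approximate solution

At each point of $S$, choose real coordinates $x'$ in which $L$ has principal part $\Delta$ at the centre. For a small $\rho_0>0$, replace $\omega$ by $\rho_0^{-2}\omega$ and put $x=x'/\rho_0$. The conformal class is unchanged, and the charts now contain disjoint balls $B_3$.

Let $r=|x|$ on these balls and $r=3$ elsewhere. On $M\times[-1,0)$, put
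$$s=r+\sigma(t),\qquad \varrho=r+|t|^{1/\ell},\qquad |u|_s=\sum_{i\le4}s^i|\nabla^iu| .$$
Then $c\varrho^{b\ell}\le s\le\varrho$. Let $W_0=1$ in Case I and $W_0=\varrho^{j\ell}s^{-\gamma}$ in Case II. In both cases $\varrho^{\nu_0}\le W_0\le C$.

Fix a smooth cutoff $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

**Proposition 6.** *There are $\delta>0$ and a smooth function $\psi$ such that*
$$\bar f=\chi(r)\big(k\log\sigma+F(x/\sigma)\big)+\psi,\qquad \mathcal E=\bar f_t+\mathcal M(\bar f)$$
*satisfy*
$$|\psi|_s\le C\varrho^\delta,\qquad s^\ell|\mathcal E|\le C\varrho^\delta W_0 .$$

*Proof.* In Case I take $\psi=0$. For $r\le1$, the error is $(\mathcal M-\mathcal M_0)(\bar f)=O(s^{1-\ell})$. Elsewhere it is bounded. So $\delta=1$ works.

In Case II, define
$$G(u)=r^\ell\mathcal M(k\log r+u).$$
This is a smooth function of $r\ge0$, of $x/r$, and of the scaled jet $(r^i\nabla^iu)_{i\le4}$. Its value at $r=0$ is the flat expression $G_0$. We have $G_0(0)=0$ and $DG_0(0)=\Pi$.

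*Correcting the cone.* Let $\Sigma$ be the additive semigroup generated by $1$ and the degrees occurring in $\mathcal J$. It has finitely many elements in each bounded interval. Say that a function has *type $\lambda$* if it is $r^\lambda$ times a polynomial in $\log r$ with coefficients in $C^\infty(S^{d-1})$.

The operator $\Pi$ maps the functions of type $\lambda$ onto themselves. Indeed, its action on $r^\lambda C^\infty(S^{d-1})$ is elliptic, and is invertible off finitely many eigenspaces. There one solves by descending powers of $\log r$. On each remaining eigenspace one has a nonzero constant-coefficient differential operator in $\log r$, which is surjective on polynomials. Fix the linear right inverses obtained in this way.

Let $J\in\mathcal J$ have homogeneous parts $J_\lambda$. For Theorem A we take $J=0$. We seek
$$u=\sum_{\lambda\in\Sigma,\ \lambda\le\nu_0}u_\lambda,\qquad u_\lambda\text{ of type }\lambda .$$
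In the Taylor expansion of $G(u)$, the term of type $\lambda$ is $\Pi u_\lambda$ plus an expression in the $u_{\lambda'}$ with $\lambda'<\lambda$. Cancel this expression using the right inverse, and add $J_\lambda$. By induction, for some $\delta\in(0,1)$,
$$\sum_{i\le4}r^i|\nabla^iu|=O(r^\delta),\qquad G(u)=O(r^{\nu_0+\delta}).$$

*The time-dependent correction.* Put
$$w=\sum_{i=0}^jc_i|t|^{j-i}r^{i\ell-\gamma},\qquad c_0=1,\qquad c_{i+1}=\frac{(j-i)c_i}{\Pi_0((i+1)\ell-\gamma)} .$$
The denominators are positive, and $r^\ell w_t+\Pi w=0$. Let $\tilde w=w-|t|^jr^{-\gamma}$. For $r\ge\sigma$,
$$|\tilde w|_s\le CW_0(r/\varrho)^\ell\le C\varrho^{\nu_0}.$$
For any fixed $r_1\in(0,1]$, set
$$\psi=\chi(r/r_1)\big(1-\chi(r/\sigma)\big)(u+\tilde w).$$
After decreasing $\delta$, we have $|\psi|_s\le C\varrho^\delta$, with $C$ independent of $r_1$.

*The error.* Where $\varrho$ is bounded below, $\mathcal E$ is bounded, because $\sigma^\gamma/|t|=|t|^{j-1}\le1$. So assume that $\varrho$ is small.

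If $r\le2\sigma$, then $W_0\asymp1$ and $|\bar f_t|\le C/|t|$. Since $\mathcal M_0(F)=0$,
$$s^\ell|\mathcal E|\le C\big(|t|^{b\ell-1}+s+|\psi|_s\big),$$
which is bounded by a positive power of $\varrho$.

If $r\ge2\sigma$, then $\bar f=k\log r+u+\varphi+\tilde w$, where $\varphi=F(x/\sigma)-k\log(r/\sigma)$. Here $G_0(\varphi)=0$ and $|\varphi|_s\le CW_0$. Taylor's formula gives
$$G(u+\varphi+\tilde w)=G(u)+G_0(\varphi+\tilde w)+O(r^\delta W_0),$$
$$G_0(\varphi+\tilde w)=\Pi\tilde w+O(W_0|\tilde w|_s).$$
Since $\Pi\tilde w=\Pi w=-r^\ell w_t$, we obtain
$$r^\ell\mathcal E=r^\ell\partial_t\big(\varphi-|t|^jr^{-\gamma}\big)+O(\varrho^\delta W_0).$$
By (5) and $\sigma^\gamma=|t|^j$, the first term is bounded by
$$CW_0(r/\varrho)^\ell(\sigma/r)^{\delta_0}\le CW_0(\sigma/\varrho)^{\delta_0}\le CW_0\varrho^{(b\ell-1)\delta_0}.$$
Decreasing $\delta$ once more completes the proof. ∎

Now fix $\nu$ as in Lemma 5, with $\nu-\nu_0<\delta$. Define $W$ on $M\times[-1,0)$ by (14). In Case II, take $\beta-\gamma>0$ so small that
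$$\varrho^{\nu-\nu_0}W_0\le W\le C\varrho^{(\nu-\nu_0)/2}. \tag{15}$$
This is possible because $\varrho/s\le C\varrho^{1-b\ell}$. In Case I, (15) is immediate.

## 6. Inverting the linearized operator

Let $\mathcal L=\partial_t+D\mathcal M(\bar f)$. For $0\le\tau<T\le\frac12$, let $I=[-T,-\tau]\setminus\{0\}$. For $z=(x,t)\in M\times I$ and $s=s(z)$, put
$$Q_z=B(x,cs)\times[t-cs^\ell,t],\qquad \|h\|_z=\Big(s^{-d-\ell}\int_{Q_z\cap(M\times I)}|h|^{\bar q}\Big)^{1/\bar q},$$
with $c$ small and fixed. Each of $s,\varrho,W$ varies by a bounded factor on the doubled cylinder. After rescaling to unit size, $s^\ell\mathcal L$ satisfies the hypotheses of (4) uniformly. Define Banach spaces $X$ and $Y$ by the norms
$$\|v\|_X=\sup_z\frac{\sum_{i\le3}s^i|\nabla^iv|(z)+\|s^4\nabla^4v\|_z+\|s^\ell v_t\|_z}{W(z)},\qquad \|h\|_Y=\sup_z\frac{\|s^\ell h\|_z}{W(z)} .$$

We allow a finite-dimensional space of initial values. Let $\mathbf P\in\mathcal C^S$. In a chart where its component is $P$, put
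$$\hat{\mathbf P}(x,t)=\chi(r)\,\chi_1\,T^{\nu/\ell}P(T^{-1/\ell}x,t/T)\qquad(t\le-T),$$
and extend by zero. Here $\chi_1=1$ in Case I and $\chi_1=1-\chi(r/\sigma)$ in Case II. Let $E_T\subset C^\infty(M)$ be the space of functions $\hat{\mathbf P}(\cdot,-T)$.

Suppose that $v(-T)=\hat{\mathbf P}(-T)$. Extend $v$ to earlier times by $\hat{\mathbf P}$. Applying (4), first to $P$ and then to $v$, gives
$$\|v\|_X\le C\big(\sup|v|/W+\|\mathbf P\|+\|\mathcal Lv\|_Y\big), \tag{16}$$
uniformly in $T$ and $\tau$. It also gives uniform Hölder bounds for $v/W(z)$ on the rescaled cylinders, including those that meet $t=-T$.

By Lemma 5(a), we can choose points $y_l\ne0$ such that $P\mapsto(P(y_l,-1))_l$ is an isomorphism $\mathcal C\to\mathbb R^{\dim\mathcal C}$.

**Proposition 7.** *There are $T_0,C>0$ with the following property. Let $0\le\tau<T\le T_0$, and let $v\in X$ satisfy $v(-T)=\hat{\mathbf P}(-T)$. If $\tau>0$, assume also that in every chart*
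$$v(\tau^{1/\ell}y_l,-\tau)=0\quad\text{for all }l. \tag{17}$$
*Then $\|v\|_X+\|\mathbf P\|\le C\|\mathcal Lv\|_Y$.*

*Proof.* Otherwise, by (16), there are sequences with
$$T_i\to0,\qquad \sup|v_i|/W+\|\mathbf P_i\|=1,\qquad \|\mathcal Lv_i\|_Y\to0 .$$
We pass to subsequences freely.

Suppose that $\lambda_i\to0$ and $\tau_i\le\lambda_i^\ell$. Put $T_\infty=\lim T_i/\lambda_i^\ell$ and $\tau_\infty=\lim\tau_i/\lambda_i^\ell$. In any chart, the functions
$$\lambda_i^{-\nu}v_i(\lambda_ix,\lambda_i^\ell t) \tag{18}$$
converge to a function that is bounded by the model weight $W$ and is continuous up to the finite ends of $(-T_\infty,-\tau_\infty)$, wherever $s>0$. By Proposition 6, the rescaled coefficients converge locally uniformly. So the limit solves (10) on the outer model.

*Step 1: $\mathbf P_i\to0$.* Take $\lambda_i=T_i^{1/\ell}$, and let $P$ be the limit of one component of $\mathbf P_i$. The limit of (18) has initial value $P(\cdot,-1)$, so it equals $P$ by Lemma 3.

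If $\tau_\infty>0$, then (17) says that a dilate of $P$ vanishes at all the points $(y_l,-1)$. So $P=0$. If $\tau_\infty=0$, then $|P|\le CW$ for all $t<0$, and $P=0$ by Lemma 5(b).

*Step 2: the concentration point.* We can now choose $z_i=(x_i,t_i)$ with $|v_i(z_i)|\ge W(z_i)/2$. Put $s_i=s(z_i)$ and $\varrho_i=\varrho(z_i)$.

The initial values are $o(W)$, so the Hölder bound gives $t_i+T_i\ge cs_i^\ell$. Hence $s_i\to0$ and $\varrho_i\to0$, and the points $x_i$ lie in one chart. There are two possibilities.

*(i) $s_i\ge c\varrho_i$.* Take $\lambda_i=\varrho_i$ in (18). The limit is nonzero, by the choice of $z_i$ and equicontinuity. But it vanishes in each of the possible cases:

- If $T_\infty<\infty$, it has zero initial value by Step 1, and Lemma 3 applies.
- If $T_\infty=\infty$ and $\tau_\infty>0$, one of its dilates lies in $\mathcal C$ and vanishes at all $(y_l,-1)$.
- If $T_\infty=\infty$ and $\tau_\infty=0$, Lemma 5(b) applies.

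*(ii) $s_i/\varrho_i\to0$.* This occurs only in Case II. Consider
$$W(z_i)^{-1}v_i(s_ix,\,t_i+s_i^\ell t),\qquad t\le0 .$$
We have $s_i^\ell/|t_i|\to0$. So on bounded sets of the new variables, $\varrho/\varrho_i\to1$ and $\sigma/s_i$ tends to a constant $\sigma_\infty\in[0,1]$. The background converges to the cone if $\sigma_\infty=0$, and to a dilate of the bubble otherwise.

The limit solves (10), is nonzero, and is bounded by $(r+\sigma_\infty)^{-\beta}$. It is either ancient or has zero initial value. This contradicts Lemma 4(b) or Lemma 3. ∎

**Corollary 8.** *Let $T\le T_0$, $I=[-T,0)$ and $X^0=\{v\in X:v(-T)\in E_T\}$. Then $\mathcal L:X^0\to Y$ is an isomorphism, and $\|\mathcal L^{-1}\|$ is bounded independently of $T$.*

*Proof.* Injectivity and the bound are Proposition 7 with $\tau=0$.

For surjectivity, let $h\in Y$ and $\tau>0$. Solve $\mathcal Lv=h$ on $[-T,-\tau]$ with $v(-T)=\hat{\mathbf P}(-T)$. Conditions (17) form a square affine system for $\mathbf P$. Its linear part is injective by Proposition 7, so the system has a solution. The resulting functions satisfy $\|v\|_X+\|\mathbf P\|\le C\|h\|_Y$. Let $\tau\to0$ and take a locally weak limit. ∎

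## 7. Proof of Theorem A

**Existence.** Proposition 6 and (15) give
$$\|\mathcal E\|_Y\le C\sup\ \varrho^{\delta-(\nu-\nu_0)}\min(1,Ts^{-\ell})^{1/\bar q}.$$
This tends to $0$ as $T\to0$. Indeed, the first factor is small where $\varrho$ is small, and elsewhere $s$ is bounded below.

The expression $s^\ell\mathcal M(\bar f+v)$ is a uniformly smooth function of $(s^i\nabla^iv)_{i\le4}$, and is affine in the fourth derivatives. Put
$$\mathcal Q(v)=\mathcal M(\bar f+v)-\mathcal M(\bar f)-D\mathcal M(\bar f)v .$$
Since $W$ is bounded, on the unit ball of $X$ we have
$$\|\mathcal Q(v)-\mathcal Q(v')\|_Y\le C(\|v\|_X+\|v'\|_X)\|v-v'\|_X .$$
For small $T$, the map $v\mapsto-\mathcal L^{-1}(\mathcal E+\mathcal Q(v))$ is therefore a contraction on a small ball of $X^0$. Its fixed point satisfies $\|v\|_X\to0$ as $T\to0$.

The function $f=\bar f+v$ solves (3). Its initial value is smooth, so $f$ is smooth.

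**Asymptotics.** By Proposition 6 and (15), near $S$ we have
$$\sum_{i\le3}s^i\big|\nabla^i\big(f-k\log\sigma-F(x/\sigma)\big)\big|\le C\varrho^{(\nu-\nu_0)/2}. \tag{19}$$
Away from $S$, the local estimates bound all derivatives of $f$ up to $t=0$. So $f$ converges smoothly there, and (19) gives the stated form of the limit. In particular, the volume has a positive limit.

Also by (19), $e^f\asymp s^k$ and $|R_f|\le Cs^{-k-2}$, and locally uniformly in $y$,
$$\sigma^{k+2}R_f(\sigma y,t)\to-ne^{-F}\Delta F(y).$$
The limit is negative at $y=0$. The bound on $|R_f|$ controls large $|y|$, so
$$\sigma^{k+2}\max_M|R_f|\to n\sup e^{-F}|\Delta F|\in(0,\infty).$$
In both cases $\sigma^{k+2}=|t|^\alpha$. After the normalization of Section 2, this proves properties 1 and 2.

**The norm bounds.** The set $\{|R_f|>\lambda\}$ lies in $\{s\le C\lambda^{-1/(k+2)}\}$. Its $\mu_f$-measure is therefore at most $C\lambda^{-(nk+2n)/(k+2)}=C\lambda^{-n}$. This is the weak-$L^n$ bound.

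Finally, choose $\rho_0$ first, then $r_1$, and then $T$. We can arrange $|\psi|_s\le1$ and make $v$ as small as we wish. On the balls $B_2$ we then have
$$f\le C,\qquad |f|\le C(1+|\log r|),\qquad r|\nabla f|+r^2|\nabla^2f|\le C,$$
with $C$ independent of $\rho_0$. Outside these balls $f=v$.

Hence, for the original metric $\omega$, $\|f\|_{W^{2,q}}\le C\rho_0^{2n/q-2}$ and $\int e^{nf}d\mu\to1$ as $\rho_0\to0$, uniformly in $t$. The normalized lifetime is at most $C(\rho_0)T$. This proves property 3 and $\Theta<\varepsilon$. ∎

## 8. Proof of Theorem B

Let $j=1$ and $S=\{x_0\}$. Fix a small $T$ and the solution $f^0=\bar f+v^0$ of Section 7, and put $g^0=f^0(-T)$. Since $\|v^0\|_X$ is small, $\partial_t+D\mathcal M(f^0):X^0\to Y$ is an isomorphism.

The construction corrects the initial value by an element of $E_T$. We shall remove this correction by varying the parameters of the singularity,
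$$\mathbf a=(\xi,c,\theta,\eta,J)\in\mathbb R^d\times\mathbb R^3\times\mathcal J ,$$
near $0$. Their number is $D=d+3+\dim\mathcal J$. By Lemma 5(c), $\dim E_T\le D$.

**The family of approximate solutions.** Choose diffeomorphisms $\Phi=\Phi_{\xi,c}$ of $M$, depending smoothly on $(\xi,c)$, with $\Phi_{0,0}=\mathrm{id}$. We require that $\Phi(x_0)$ be the point with coordinate $\xi$, and that $e^{-c}d\Phi(x_0)$ be an isometry of tangent spaces.

Put $\omega_{\mathbf a}=e^{-2c}\Phi^*\omega$, with the pulled-back complex structure, and let $\mathcal M_{\mathbf a}$ be its operator. In the fixed chart $x$, its Chern Laplacian still has principal part $\Delta$ at $0$.

For a function $g$, put $g_{\mathbf a}=g\circ\Phi+2c-\theta$. If $f$ solves (3) for $\omega_{\mathbf a}$ with $f(-T)=g_{\mathbf a}$, then
$$f\big(\Phi^{-1}(\cdot),\,e^{-2\theta}t-T\big)-2c+\theta,\qquad 0\le t<e^{2\theta}T, \tag{20}$$
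solves the unnormalized equation for $\omega$ with initial value $g$.

Let $\bar f_{\mathbf a}$ be the function of Proposition 6 for the background $\omega_{\mathbf a}$ and the field $J$, with $\sigma$ replaced by $e^\eta\sigma$ and $w$ by $e^{\gamma\eta}w$. We keep the weights and the spaces $X^0,Y$ fixed. The estimates of Proposition 6 hold uniformly in $\mathbf a$.

On each region where $\varrho$ is bounded below, $\bar f_{\mathbf a}$, its first four space derivatives and its time derivative depend continuously on $\mathbf a$ in the supremum norm. Moreover $s^\ell|\mathcal E_{\mathbf a}|/W$ and $|\psi_{\mathbf a}|_s$ are bounded by a positive power of $\varrho$. It follows that $\mathbf a\mapsto\mathcal E_{\mathbf a}$ is continuous into $Y$. Using (5) as well, $\mathbf a\mapsto\bar f_{\mathbf a}-\bar f$ is continuous for the norm $\sup|\cdot|_s$.

**Solving up to a finite-dimensional error.** Let $\chi_2(t)$ be a smooth cutoff equal to $1$ at $-T$ and to $0$ for $t\ge-T/2$. For $v\in X^0$ and $g\in C^4(M)$, define
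$$f=\bar f_{\mathbf a}+v^0+v+\chi_2(t)\Big[(g+v(-T))_{\mathbf a}-(\bar f_{\mathbf a}+v^0+v)(-T)\Big],$$
$$\mathcal F(v,\mathbf a,g)=f_t+\mathcal M_{\mathbf a}(f)\in Y .$$
By the continuity statements above, $\mathcal F$ and $D_v\mathcal F$ are continuous.

At $\mathbf a=0$ and $g=g^0$ the bracket vanishes, so $f=f^0+v$. Thus $\mathcal F(0,0,g^0)=0$, and $D_v\mathcal F$ is invertible there. The implicit function theorem with continuous parameters gives a continuous solution $v(\mathbf a,g)$ of $\mathcal F=0$. Put
$$e(\mathbf a,g)=v(\mathbf a,g)(-T)\in E_T,\qquad\text{so that}\qquad e(0,g^0)=0 .$$

For smooth $g$, the flow for $\omega$ starting at $g+e(\mathbf a,g)$ is given by (20), with $f-\bar f_{\mathbf a}\in X$. As in Section 7, it satisfies properties 1 and 2, with $\alpha=\alpha_n$ and the single singular point $\Phi(x_0)$. It remains to solve $e(\mathbf a,g)=0$.

**The map $\mathbf a\mapsto e(\mathbf a,g^0)$ is injective.** By uniqueness, $g^0+e(\mathbf a,g^0)$ determines the solution (20). That solution determines $\mathbf a$, as follows.

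- Its lifetime gives $\theta$, and its singular point gives $\xi$.
- At the singular point, its terminal value minus $k\log\operatorname{dist}_\omega(\cdot,\Phi(x_0))$ tends to $\theta-(k+2)c$ plus a fixed constant. This gives $c$, and hence $f$.
- The limit $f(x_0,t)-k\log\sigma(t)\to k\eta+F(0)$ gives $\eta$.
- Suppose that $J\ne J'$ give the same $f$. The corresponding corrections $u,u'$ of Proposition 6 satisfy $u-u'=O(r^\nu)$, because $W=r^\nu$ at $t=0$. Let $\lambda\le\nu_0$ be the lowest degree in which $J$ and $J'$ differ. By construction $u-u'=J_\lambda-J'_\lambda+o(r^\lambda)$. This is a contradiction, since $\lambda<\nu$.

**The degree argument.** On a small closed ball about $0$ in $\mathbb R^D$, the map $e(\cdot,g^0)$ is a continuous injection into a space of dimension at most $D$. By invariance of domain, $\dim E_T=D$. A continuous injection has degree $\pm1$ at the image of an interior point [D, Chapter 1]. So the degree of $e(\cdot,g^0)$ at $0$ is nonzero.

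As $g\to g^0$ in $C^4$, the maps $e(\cdot,g)$ converge uniformly to $e(\cdot,g^0)$ on this ball. Hence, for every $g$ near $g^0$, there is an $\mathbf a$ in the ball with $e(\mathbf a,g)=0$. For smooth $g$, the flow starting at $g$ itself therefore has the asserted singularity. Normalizing the volume proves Theorem B. ∎

## References

- **[BK]** S. Brendle, N. Kapouleas, Gluing Eguchi–Hanson metrics and a question of Page, *Comm. Pure Appl. Math.* 70 (2017).
- **[C]** C. Collot, Non radial type II blow up for the energy supercritical semilinear heat equation, arXiv:1604.02856.
- **[CM1]** T. H. Colding, W. P. Minicozzi II, Harmonic functions on manifolds, *Ann. of Math.* 146 (1997).
- **[CM2]** T. H. Colding, W. P. Minicozzi II, Optimal bounds for ancient caloric functions, arXiv:1902.01736.
- **[CMS1]** H. Chen, L. Ma, L. Sheng, Continuation and convergence for the higher dimensional conformal Chern–Calabi flow, arXiv:2610.31270.
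- **[CMS2]** H. Chen, L. Ma, L. Sheng, Chern scalar curvature and finite-time singularities of the conformal Chern–Calabi flow, arXiv:2611.01623.
- **[D]** K. Deimling, *Nonlinear Functional Analysis*, Springer, 1985.
- **[DK]** H. Dong, D. Kim, On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients, arXiv:1003.0969.
- **[GIN]** T.-E. Ghoul, S. Ibrahim, V. T. Nguyen, On the stability of type II blowup for the 1-corotational energy supercritical harmonic heat flow, arXiv:1611.08877.
- **[HV]** M. A. Herrero, J. J. L. Velázquez, Explosion de solutions d'équations paraboliques semilinéaires supercritiques, *C. R. Acad. Sci. Paris* 319 (1994).
- **[LZ]** F. Lin, Q. S. Zhang, On ancient solutions of the heat equation, arXiv:1712.04091.
- **[Mc]** A. D. McWeeney, Ancient solutions to the biharmonic heat equation, arXiv:2512.13952.
- **[O]** OpenAI, A finite-time singularity of Calabi flow on projective space, preprint (2026), github.com/openai/math.
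- **[Si]** L. Simon, Schauder estimates by scaling, *Calc. Var. Partial Differential Equations* 5 (1997).
- **[SM]** L. Sheng, L. Ma, On global Chern-Calabi flows on compact complex surfaces, arXiv:2610.31068.
- **[SS]** M. Stolarski, W.-B. Su, Finite-time singularities of Lagrangian mean curvature flow with quantitatively precise dynamics, arXiv:2607.03152.
- **[St]** M. Stolarski, Closed Ricci flows with singularities modeled on asymptotically conical shrinkers, arXiv:2202.03386.
- **[V]** J. J. L. Velázquez, Curvature blow-up in perturbations of minimal cones evolving by mean curvature flow, *Ann. Scuola Norm. Sup. Pisa* 21 (1994).
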